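\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{model}[theorem]{Model}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\AffPow}{\mathrm{AffPow}}
\newcommand{\Sparsest}{\mathrm{Sparsest}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title{Hardness of Reconstruction\\ for Sums of Affine Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

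\begin{document}
\maketitle

\begin{abstract}
Every univariate polynomial can be written as a sum of affine powers,
$$f(x)=\sum_{i=1}^s \alpha_i (x-a_i)^{e_i}.$$
Garc\'ia-Marco, Koiran and Pecatte showed how to minimize $s$ in polynomial time for a dense input, under assumptions on the exponents and on the nodes $a_i$. They asked whether the assumptions can be removed. We show that over $\CC$ the general problem is NP-hard under randomized reductions. Hardness begins just outside the range where the optimal decomposition is known to be unique. Uniqueness holds when, for every $e$, at most $\sqrt{(e+1)/2}$ exponents are $\le e$, and the problem is hard when this bound is replaced by $e^{1/2+\varepsilon}$.

We also treat the variant with a bounded number of distinct nodes. With one node it is the Sparsest Shift problem, which is solvable in polynomial time. With any fixed number of nodes from two on, we prove that it is NP-hard under deterministic reductions, over every field of characteristic zero. Finally, we construct integer polynomials all of whose optimal complex decompositions contain an algebraic number of exponential degree. The unrestricted problem over $\RR$ and over $\QQ$ remains open.
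\end{abstract}

\section{Introduction}

Throughout the paper, $\FF$ is a field of characteristic zero. We study the cost of finding a shortest expression of a given $f\in\FF[x]$ in the following model.

\begin{model}\label{model:aff}
An \emph{affine power} is a polynomial $(x-a)^e$, with \emph{node} $a\in\FF$ and \emph{exponent} $e\in\NN$. The least $s$ for which there is a decomposition
$$f=\sum_{i=1}^s\alpha_i(x-a_i)^{e_i},\qquad \alpha_i\in\FF,$$
is denoted by $\AffPow_\FF(f)$. A decomposition with that many terms is \emph{optimal}. For a given decomposition, $n_e$ is the number of indices $i$ with $e_i\le e$.
\end{model}

Two special cases are classical and have efficient algorithms. When all exponents equal $\deg f$ we obtain the Waring problem for binary forms, solved over $\CC$ by Sylvester (see~\cite{IaKa}). When all nodes are equal we obtain the Sparsest Shift problem~\cite{LS,GKL}.

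The algorithmic study of Model~\ref{model:aff} was begun by Garc\'ia-Marco, Koiran and Pecatte~\cite{GKP}. They proved that a decomposition with $n_e\le\sqrt{(e+1)/2}$ for all $e$ is the unique optimal one. They also gave polynomial time algorithms in parts of this range. One of them works when the nodes are distinct and $n_e\le(3e/4)^{1/3}-1$ for $e\geq 2$. Another works when the exponents, and the gaps between exponents at a common node, all exceed $5s^2/2$. Recent worst-case algorithms for sums of powers of more general polynomials~\cite{KST} likewise recover the summands when the exponent is large compared to their number. The main question left in~\cite{GKP} is whether such assumptions can be weakened or dropped. A second question is whether the constants in an optimal decomposition always have size polynomial in that of $f$.

The same paper proposes an intermediate model, following a suggestion of Giesbrecht, Kaltofen and Lee~\cite{GKL} to allow several shifts.

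\begin{model}\label{model:nu}
For $\nu\ge1$, $\Sparsest^{\nu}_\FF(f)$ is the least number of terms in a decomposition of $f$ whose nonconstant terms have at most $\nu$ distinct nodes.
\end{model}

We know of no earlier hardness result for either model. Related problems are known to be hard when the number of variables grows. This is the case for tensor and Waring rank~\cite{Hastad,Shitov}, and for sparsification by a shift or by a linear change of variables~\cite{CGS,BDJ,BDSS}. Many univariate problems are also hard when exponents are written in binary~\cite{Plaisted}. Here there is one variable, and the input is dense.

\subsection{Our results}

Our main result answers the first question of~\cite{GKP}. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the assumptions cannot be dropped, and the exponent $1/2$ of the uniqueness range cannot be exceeded.

\begin{theorem}\label{thm:main}
Let $\FF$ be algebraically closed. Given $f\in\ZZ[x]$ in dense representation and an integer $s$, deciding whether $\AffPow_\FF(f)\le s$ is NP-hard under randomized polynomial time reductions. Moreover, for every $\varepsilon>0$:
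\begin{enumerate}[\quad a)]
\item this remains true on inputs whose optimal decompositions use at most $33$ distinct nodes;
\item it remains true on inputs whose optimal decompositions satisfy $n_e\le e^{1/2+\varepsilon}$ for all $e$;
\item under the randomized Exponential Time Hypothesis, there is no polynomial time algorithm even on inputs whose optimal decompositions satisfy $n_e\le\sqrt e\,(\log_2e)^{1+\varepsilon}$ for all $e\ge2$.
\end{enumerate}
\end{theorem}

For Model~\ref{model:nu} we need neither randomness nor any assumption on the field, and hardness starts at the second node.

\begin{theorem}\label{thm:nu}
Let $\FF$ be any field of characteristic zero and fix $\nu\ge2$. Given $f\in\ZZ[x]$ in dense representation and an integer $s$, deciding whether $\Sparsest^\nu_\FF(f)\le s$ is NP-hard under deterministic many-one reductions.
\end{theorem}

The proof shows in particular that it is NP-hard to write a given polynomial as $h_0(x)+h_1(x+1)$ with the least total number of monomials in $h_0$ and $h_1$.

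The last result gives a negative answer over $\CC$ to the second question of~\cite{GKP}, when algebraic numbers are represented by their minimal polynomials.

\begin{theorem}\label{thm:size}
For every $m\geq 1$ there is an $f\in\ZZ[x]$ of degree $O(m^2)$ and dense size $O(m^6)$ with exactly $2^m$ optimal decompositions over $\CC$. Each of them has a coefficient of degree $2^m$ over $\QQ$.
\end{theorem}

\subsection{Main tools}

If we add up $k$ powers $(x+b)^e$ whose nodes form a regular $k$-gon around the origin, we can obtain a polynomial in $x^k$. This identity was used in~\cite{GK,GKP} to show that certain square root bounds are tight. We use it to encode a binary choice. A regular $2k$-gon splits into two $k$-gons. The two sums agree on the even powers of $x^k$ and have opposite signs on the odd powers. We take $m$ such $2k$-gons and prescribe the even part. All odd coefficients but one are made generic, so that each of them costs one monomial whatever the choices are. The last odd coefficient is a signed sum of $m$ numbers, and a term is saved exactly when this sum vanishes.

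The work lies in ruling out all other decompositions. The Wronskian bound of~\cite{GKP} is not enough, since it only handles $O(\sqrt d)$ terms in degree $d$ and our decompositions are longer. We first differentiate a decomposition with respect to the generic coefficients, as in Terracini's lemma. A Wronskian count at the origin then shows that almost all of its terms are monomials. The few remaining terms are within reach of the bound of~\cite{GKP}. Padding an instance with forced terms that make some coordinates free is an idea familiar from H{\aa}stad's reduction for tensor rank~\cite{Hastad}.

With only two nodes there are no polygons, and we use a different reduction. It is modelled on the reductions from subset sum and product problems to Reed--Solomon decoding~\cite{GV05,CM,CW}. Unwanted decompositions are excluded there by the total nonnegativity of the Pascal matrix.

\subsection{Models of computation}

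We work in the bit model. The dense size of $f=\sum_{i=0}^df_ix^i\in\ZZ[x]$ is $\sum_i[1+\log_2(1+|f_i|)]$, as in~\cite{GKP}. The randomized reduction always maps positive instances to positive instances, and it errs on negative instances with exponentially small probability. The randomized Exponential Time Hypothesis states that 3-SAT with $n$ variables has no bounded-error algorithm running in time $2^{o(n)}$.

Algorithms that use unit cost arithmetic and equality tests can be simulated on integer inputs in randomized polynomial time~\cite{Schoenhage}, so our results apply to them too. We make no claim about algorithms with unit cost root finding.

\subsection{Future work}

The proof of Theorem~\ref{thm:main} needs roots of unity. For part~a), any field containing a primitive $32$nd root of unity will do. The hard instances also repeat the node $0$ many times.

\begin{question}
Is it NP-hard to compute $\AffPow_\RR$ or $\AffPow_\QQ$? Is it NP-hard to compute $\AffPow_\CC$ on inputs that have an optimal decomposition with distinct nodes?
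\end{question}

One would also like a deterministic reduction in Theorem~\ref{thm:main}. A deterministic choice of the coefficients in our construction would give explicit polynomials with $\AffPow_\CC(f)=\Omega(d)$, whereas the best explicit bound we know of is $\Omega(\sqrt d)$~\cite{KKPS,KPG}. Finally, Theorem~\ref{thm:size} concerns algebraic degrees. It says nothing about the size of decompositions with integer constants.

\section{Preliminaries}\label{sec:prelim}

An \emph{expression} is a formal linear combination $\cD$ of affine powers. Its \emph{terms} are the affine powers with a nonzero coefficient, and its \emph{length} $|\cD|$ is their number. A \emph{decomposition} of $f$ is an expression with value $f$, and a \emph{relation} is an expression with value $0$. The terms with node $0$ are the \emph{monomials}, and the constant $1$ counts as one of them.

For $S\subseteq\NN$, we write $\langle S\rangle$ for the span of the $x^e$ with $e\in S$. We set
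$$O_k=\{k,3k,5k,\dots\},\qquad X^{\underline n}=X(X-1)\cdots(X-n+1).$$

\subsection{The Wronskian}

The Wronskian of $u_1,\dots,u_M\in\FF[x]$ is $\Wr(u_1,\dots,u_M)=\det(u_j^{(i)})$, where $0\le i<M$. It is nonzero if and only if the $u_j$ are linearly independent. A change of basis multiplies it by a nonzero constant.

\begin{lemma}\label{lem:wr}
Let $u_j=(x-a_j)^{e_j}$, $1\le j\le M$, be linearly independent, and let $M_a$ be the number of $j$ with $a_j=a$. Then
$$\Wr(u_1,\dots,u_M)=Q\cdot\prod_j(x-a_j)^{e_j-M+1},$$
where $Q$ is a nonzero polynomial of degree at most $\binom M2$, divisible by $\prod_a(x-a)^{\binom{M_a}2}$.
\end{lemma}
\begin{proof}
We have $Q=\det\big(e_j^{\underline i}\,(x-a_j)^{M-1-i}\big)$. Row $i$ has degree at most $M-1-i$. In each product in the expansion of this determinant, the $M_a$ columns with node $a$ use distinct rows.
\end{proof}

The next lemma is essentially \cite[Proposition 3.11 and Corollary 3.16]{GKP}. We recall the argument.

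\begin{lemma}\label{lem:rel}
\begin{enumerate}[\quad a)]
\item In a relation of length $M$, every exponent is less than $M^2/2$.
\item In a decomposition of length $s$ of a polynomial of degree at most $d$, every exponent is at most $d+s^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_1=(x-a_1)^e$ be a term of largest exponent in the relation. By passing to a minimal dependent subfamily containing $u_1$, we may assume that any $M-1$ of the terms $u_1,\dots,u_M$ are independent. Since $x^e$ cancels, there is another term $u_2=(x-a_2)^e$ with $a_2\ne a_1$. The Wronskians of $(u_1,u_3,\dots,u_M)$ and $(u_2,u_3,\dots,u_M)$ are proportional. By Lemma~\ref{lem:wr},
$$(x-a_1)^{e-M+2}Q_1=(x-a_2)^{e-M+2}Q_2$$
with $Q_1,Q_2$ nonzero of degree at most $\binom{M-1}2$. Hence $e-M+2\le\binom{M-1}2$, which gives~a). For b), if the largest exponent $e$ exceeds $d+1$, differentiate $d+1$ times. This gives a relation of length at most $s$ in which the exponent $e-d-1$ occurs, and a) applies.
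\end{proof}

The following proposition says that powers with nonzero nodes are an inefficient way to generate monomials with exponents in $O_k$.

\begin{proposition}\label{prop:absorb}
Let $T$ be spanned by at most $M$ polynomials $(x-a)^e$ with $a\ne0$, involving at most $\nu$ values of $a$. Let $E\subseteq O_k$ and $C\subseteq\NN$ be finite, and let $W$ be a subspace of $\langle E\rangle$ contained in $T+\langle C\rangle$. Then
\begin{align*}
\dim W&\le|C\cap E|+M,\\
\dim W&\le|C\cap E|+|C\setminus O_k|+M\sqrt{\tfrac1k\big(1-\tfrac1{2\nu}\big)}.
\end{align*}
\end{proposition}
\begin{proof}
We may assume that the $M$ generators of $T$ are independent. Set $W_0=W\cap\langle E\setminus C\rangle$ and $T_0=T\cap(W_0\oplus\langle C\rangle)$. The projection of $T_0$ to $W_0$ is onto, so
$$\dim T_0\ge\dim W_0\ge\dim W-|C\cap E|.$$
This gives the first inequality. Now let $w=\dim(T\cap\langle O_k\rangle)$. The elements of $T_0$ lie in $\langle E\cup C\rangle$, so $w\ge\dim T_0-|C\setminus O_k|$. It remains to bound $w$.

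The nonzero elements of $T$ have exactly $M$ distinct orders of vanishing $o_1<\dots<o_M$ at $0$. A basis with these orders shows that the Wronskian of $T$ has order at least $\sum_io_i-\binom M2$ at $0$. By Lemma~\ref{lem:wr}, and because all nodes are nonzero, this order is at most
$$\binom M2-\sum_a\binom{M_a}2=\frac12\Big(M^2-\sum_aM_a^2\Big)\le\frac{M^2}2\Big(1-\frac1\nu\Big).$$
Hence $\sum_io_i\le(1-\frac1{2\nu})M^2$. At least $w$ of the $o_i$ belong to $O_k$, so
$$\sum_io_i\ge k\big(1+3+\dots+(2w-1)\big)=kw^2.$$
The second inequality follows.
\end{proof}

\subsection{Binomial determinants}

This subsection is used only in Section~\ref{sec:two}. For subsets $I=\{e_1<\dots<e_r\}$ and $Z=\{z_1<\dots<z_r\}$ of $\NN$, let $[I|Z]=\det\big(\binom{e_i}{z_j}\big)_{i,j}$. The empty determinant is $1$.

\begin{theorem}[Gessel and Viennot~\cite{GV85}]\label{thm:gv}
We have $[I|Z]\ge0$, and $[I|Z]>0$ if and only if $z_i\le e_i$ for all $i$.
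\end{theorem}

The first consequence is a form of P\'olya's theorem on two-point interpolation~\cite{Polya}.

\begin{lemma}\label{lem:polya}
Let $\cF$ be a finite set of affine powers with nodes in $\{0,-1\}$. If for every $j$ at most $j+1$ of them have exponent $\le j$, then $\cF$ is linearly independent.
\end{lemma}
\begin{proof}
Write $\cF=\{(x+1)^e:e\in I\}\cup\{x^n:n\in C\}$, and let $Z$ consist of the $|I|$ smallest elements of $\NN\setminus C$. The hypothesis for $j=e_i$ gives $z_i\le e_i$, so $[I|Z]\ne0$. In a linear dependence, the coefficients of the $x^n$ with $n\in Z$ then show that no $(x+1)^e$ occurs.
\end{proof}

\begin{lemma}\label{lem:raise}
Suppose that $Z'$ is obtained from $Z$ by replacing an element $n$ by $n+1\notin Z$. Then $(n+1)\,[I|Z']\le S\,[I|Z]$, where $S=\sum_{e\in I}e$.
\end{lemma}
\begin{proof}
Multiply one column of the matrix at a time by $\mathrm{diag}(e_1,\dots,e_r)$, and add the $r$ resulting determinants. The sum is $S\,[I|Z]$. Now expand each modified column using
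$$e\binom ez=z\binom ez+(z+1)\binom e{z+1}.$$
By Theorem~\ref{thm:gv} this writes $S\,[I|Z]$ as a sum of nonnegative numbers, one of which is $(n+1)[I|Z']$.
\end{proof}

\section{Structural results}\label{sec:structure}

In this section we define a family of polynomials and determine all their optimal decompositions over $\CC$.

\subsection{Regular polygons}\label{sec:polygons}

Let $k\ge1$ and let $\zeta$ be a primitive $2k$-th root of unity. The substitution $\tau:x\mapsto\zeta x$ acts on polynomials. It also acts on expressions, by $\tau(x-a)^e=\zeta^e(x-a/\zeta)^e$. For $b\ne0$ and $e\ge1$, we call \emph{polygon} the expression
$$P(b,e)=\sum_{l=0}^{k-1}\tau^{2l}(x+b)^e.$$
It has length $k$, it is fixed by $\tau^2$, and its value is $k\sum_{k\mid n}\binom enb^{e-n}x^n$. Applying $\tau$ changes the sign of the coefficients with $n\in O_k$ and preserves the others.

The construction depends on integers $m\ge1$ and $z\in O_k$, and on nonzero algebraic numbers $b_j,c_j$ for $1\le j\le m$. Set
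$$D_j=z+(2j-1)k,\qquad d=D_m,\qquad E=\{e\in O_k:\ e<d,\ e\ne z\}.$$
The $D_j$ are multiples of $2k$, and $|E|=d/(2k)-1$. Let $P_j^+=P(b_j,D_j)$ and $P_j^-=\tau P_j^+=P(b_j/\zeta,D_j)$. The expression
$$G=\frac12\sum_{j=1}^mc_j(P_j^++P_j^-)\quad\text{has value}\quad g=k\sum_{j=1}^mc_j\sum_{2k\mid n}\binom{D_j}nb_j^{D_j-n}x^n$$
and length $2km$. For $y\in\CC^E$ we define the polynomial of degree $d$
$$f_y=g+\sum_{e\in E}y_ex^e.$$

For each sign vector $\sigma\in\{\pm1\}^m$, the expression $H_\sigma=\sum_jc_jP_j^{\sigma_j}$ has value
\begin{equation}\label{eq:lambda}
g+\sum_{e\in E\cup\{z\}}\lambda_e(\sigma)x^e,\qquad\text{where}\quad\lambda_e(\sigma)=k\sum_{j=1}^m\sigma_jc_j\binom{D_j}eb_j^{D_j-e}.
\end{equation}
We therefore have $2^m$ decompositions of $f_y$:
$$\cD_\sigma=H_\sigma+\sum_{e\in E}\big(y_e-\lambda_e(\sigma)\big)x^e-\lambda_z(\sigma)x^z.$$
Let $\chi(\sigma)=0$ if $\lambda_z(\sigma)=0$, and $\chi(\sigma)=1$ otherwise. Then
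\begin{equation}\label{eq:length}
|\cD_\sigma|\le km+|E|+\chi(\sigma),
\end{equation}
with equality when the $y_e$ are transcendental.

In the rest of Section~\ref{sec:structure} we assume
\begin{equation}\label{eq:params}
k\ge16,\qquad z=50k^2m^2+k,
\end{equation}
so that $d=50k^2m^2+2km\le51k^2m^2$.

\subsection{Generic coefficients}

We first show that generic coefficients are best paid for with monomials.

\begin{lemma}\label{lem:derive}
Let $\KK$ be a subfield of $\CC$, let $h\in\KK[x]$ and $y\in\CC^E$, and let $\delta$ be the transcendence degree of $\KK(y)$ over $\KK$. Consider a decomposition of $h+\sum_{e\in E}y_ex^e$ whose terms are the monomials $x^e$, $e\in C$, and $r$ powers with nonzero nodes. Then
$$\delta\le|C\cap E|+2r\qquad\text{and}\qquad\delta\le|C\cap E|+|C\setminus O_k|+r/2.$$
\end{lemma}
\begin{proof}
Let $L$ be the field generated over $\KK$ by $y$ and the constants of the decomposition. Choose $E_0\subseteq E$ of size $\delta$ such that the $y_e$, $e\in E_0$, are algebraically independent over $\KK$. In characteristic zero there are $\KK$-derivations $\partial_e$ of $L$, for $e\in E_0$, with $\partial_ey_e=1$ and $\partial_ey_{e'}=0$ for the other $e'\in E_0$. Let them act on $L[x]$ coefficientwise.

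The images of $h+\sum_ey_ex^e$ under the $\partial_e$ span an $L$-subspace $W\subseteq\langle E\rangle$ of dimension $\delta$. On the other hand, any derivation $\partial$ satisfies
$$\partial\big(\alpha(x-a)^e\big)=(\partial\alpha)(x-a)^e-e\alpha(\partial a)(x-a)^{e-1},$$
and the last term vanishes when $a=0$. Hence $W\subseteq T+\langle C\rangle$, where $T$ is spanned by at most $2r$ polynomials $(x-a)^e$ with $a\ne0$. We apply Proposition~\ref{prop:absorb} with $M=2r$, and note that $2r/\sqrt k\le r/2$.
\end{proof}

We now prove the main result of this section.

\begin{theorem}\label{thm:generic}
If the $y_e$ are algebraically independent over $\QQ$, then every optimal decomposition of $f_y$ over $\CC$ is one of the $\cD_\sigma$.
\end{theorem}
\begin{proof}
Let $\cD$ be optimal and set $B=km+1$. By~\eqref{eq:length}, $|\cD|\le|E|+B$. Let $C$ be the set of exponents of the monomials of $\cD$, and let $r$ be the number of its other terms. Set $u=|C\setminus O_k|$ and $\mu=|E\setminus C|$.

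\medskip\noindent{\bf Step 1: almost all terms are monomials with exponent in $O_k$.}
Since $|\cD|\ge r+u+|C\cap E|$, we have $r+u\le\mu+B$. Lemma~\ref{lem:derive} with $\KK=\Qbar$ gives $\mu\le2r$ and $\mu\le u+r/2$. The second inequality yields $r\le2B$. The first then yields $u\le r+B\le3B$.

\medskip\noindent{\bf Step 2: the high terms with nonzero nodes form polygons.}
We have $\tau^2f_y=f_y$ and $f_y+\tau f_y=2g$, so the expressions
$$\cD-\tau^2\cD\qquad\text{and}\qquad\cD+\tau\cD-2G$$
are relations. The monomials with exponent in $O_k$ cancel in both. Each of them therefore has length at most $2r+u+2km\le9B$. As $B\le17km/16$, Lemma~\ref{lem:rel} shows that their exponents are less than $81B^2/2<z$.

Let $H$ be the part of $\cD$ formed by the terms with nonzero node and exponent at least $z$. We have just shown that, as formal expressions,
$$\tau^2H=H\qquad\text{and}\qquad H+\tau H=2G.$$
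By the first equality, $H$ is a linear combination with nonzero coefficients of polygons that have no term in common. Write $m+t$ for their number, so that $|H|=k(m+t)$. Let $\gamma_j^\pm$ be the coefficient of $P_j^\pm$ in $H$. The second equality gives $\gamma_j^++\gamma_j^-=c_j\ne0$. Hence $t\ge0$, and there are at most $t$ indices $j$ for which both $\gamma_j^+$ and $\gamma_j^-$ are nonzero.

Each of the other indices contributes a single polygon, with algebraic nodes and with coefficient $c_j$. There are at least $m-t$ such indices, so at most $2t$ polygons of $H$ remain. Each of these is determined by its exponent and two complex numbers. Thus the field $\KK$ generated over $\Qbar$ by the constants of $H$ has transcendence degree at most $4t$.

\medskip\noindent{\bf Step 3: an exact count.}
Let $r'=r-|H|$. We apply Lemma~\ref{lem:derive} over the field $\KK$ of Step~2 to the decomposition $\cD-H$. Here $h$ is the value of $G-H$, and $\delta\ge|E|-4t$. We obtain
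$$|C\cap E|+u\ge|E|-4t-r'/2.$$
Let $v$ be the number of elements of $C\cap O_k$ that are not in $E$. Then
\begin{align*}
|\cD|&=k(m+t)+r'+|C\cap E|+u+v\\
&\ge km+|E|+(k-4)t+r'/2+v.
\end{align*}
Since $|\cD|\le km+|E|+1$, we must have $t=0$. Therefore $H=H_\sigma$ for some $\sigma$.

The coefficient of $x^z$ in the value of $\cD-H_\sigma$ is $-\lambda_z(\sigma)$. The $r'$ terms of $\cD-H_\sigma$ with nonzero nodes have degree less than $z$. So if $\chi(\sigma)=1$ then $z\in C$, and in all cases $v\ge\chi(\sigma)$. It follows that $|\cD|\ge|\cD_\sigma|+r'/2$. By optimality $r'=0$. Thus $\cD-H_\sigma$ consists of monomials only, and $\cD=\cD_\sigma$.
\end{proof}

\subsection{Integer coefficients}

We now replace the generic $y_e$ by random integers. We use three standard facts on degrees~\cite{Heintz,HS}.
\begin{itemize}
\item If a variety in $\CC^n$ is defined by equations of degree at most $\Delta$, the degrees of its irreducible components add up to at most $\Delta^n$.
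\item Taking the closure of a linear projection does not increase the degree.
\item A proper irreducible subvariety of degree $\Delta$ lies in a hypersurface of degree at most $\Delta$.
\end{itemize}

\begin{proposition}\label{prop:random}
Let $s^*=km+|E|+\min_\sigma\chi(\sigma)$, and draw $y$ uniformly from $\{1,\dots,2^{d^2}\}^E$. With probability at least $1-2^{-d}$, we have $\AffPow_\CC(f_y)=s^*$, and the optimal decompositions of $f_y$ are exactly the $\cD_\sigma$ for which $\chi(\sigma)$ is minimal.
\end{proposition}
\begin{proof}
Note that $s^*\le d$. For each $s\le s^*$ and each $\mathbf e=(e_1,\dots,e_s)$ with $e_i\le d+d^2$, consider the variety
$$V_{\mathbf e}=\Big\{(\alpha,a,y)\in\CC^s\times\CC^s\times\CC^E:\ \sum_{i=1}^s\alpha_i(x-a_i)^{e_i}=f_y\Big\}.$$
It is defined over $\Qbar$ by equations of degree at most $d^3$ in at most $3d$ variables. There are at most $d^{3d+1}$ sequences $\mathbf e$. Call an irreducible component of some $V_{\mathbf e}$ \emph{dominant} if its projection to $\CC^E$ is dense. By the facts above, the projections of all the other components lie in a single hypersurface of degree at most $d^{3d+1}d^{9d}\le d^{13d}$. By the Schwartz--Zippel lemma, $y$ lies on it with probability at most $d^{13d}2^{-d^2}\le2^{-d}$.

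Suppose that $y$ avoids this hypersurface, and let $\cD$ be an optimal decomposition of $f_y$. Its length $s$ is at most $s^*$ by~\eqref{eq:length}. By Lemma~\ref{lem:rel}, it is a point of some $V_{\mathbf e}$, and so it lies on a dominant component $V$. Take a complex point of $V$ that is generic over $\Qbar$. Its $y$-coordinates are algebraically independent. By Theorem~\ref{thm:generic}, $s=s^*$ and this point represents some $\cD_\sigma$ with $\chi(\sigma)$ minimal.

At the generic point, each $a_i$ is therefore an algebraic number, and each $\alpha_i$ is an algebraic number or is of the form $y_e-\lambda_e(\sigma)$. These are equations over $\Qbar$, so they hold on all of $V$. Hence $\cD=\cD_\sigma$ and $\AffPow_\CC(f_y)=s^*$. Conversely, by~\eqref{eq:length} every $\cD_\sigma$ with $\chi(\sigma)$ minimal is optimal.
\end{proof}

\section{Hardness for unrestricted nodes}\label{sec:unrestricted}

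We reduce from the NP-complete problem {\sc Partition}~\cite{GJ}: given positive integers $w_1,\dots,w_m$, is there a $\sigma\in\{\pm1\}^m$ with $\sum_j\sigma_jw_j=0$? In the construction of Section~\ref{sec:polygons} we take
\begin{equation}\label{eq:weights}
b_j=1,\qquad c_j=w_j\prod_{i\ne j}\binom{D_i}z.
\end{equation}
Then $g\in\ZZ[x]$. By~\eqref{eq:lambda}, $\lambda_z(\sigma)$ is a nonzero constant times $\sum_j\sigma_jw_j$.

\begin{theorem}\label{thm:reduction}
Given an instance $w_1,\dots,w_m$ of {\sc Partition} and an integer $k\ge16$, the following procedure runs in time polynomial in $k$ and in the size of the instance.
\begin{enumerate}[\; \bf Step 1.]
\item Define $z$ by~\eqref{eq:params} and $b_j,c_j$ by~\eqref{eq:weights}, and compute $g$.
\item Draw $y$ uniformly from $\{1,\dots,2^{d^2}\}^E$.
\item Output $f=f_y$ and $s=km+|E|$.
\end{enumerate}
Suppose that $\FF$ contains a primitive $2k$-th root of unity. If the instance is positive, then $\AffPow_\FF(f)\le s$. With probability at least $1-2^{-d}$, the following also hold:
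\begin{enumerate}[\quad a)]
\item $\AffPow_\FF(f)=s$ if the instance is positive, and $\AffPow_\FF(f)=s+1$ otherwise;
\item every optimal decomposition of $f$ has at most $2k+1$ distinct nodes, has no exponent less than $k$, and satisfies $n_e\le8m\sqrt e$ for all $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound on the running time holds because $d\le51k^2m^2$. The $\cD_\sigma$ are defined over $\QQ(\zeta)$, so~\eqref{eq:length} gives the claim on positive instances. Any decomposition over $\FF$ is defined over a finitely generated subfield, which embeds in $\CC$. Hence, whenever the conclusion of Proposition~\ref{prop:random} holds, it holds over $\FF$ as well. This gives a).

For b), the nodes of $\cD_\sigma$ are $0$ and $2k$-th roots of unity, and its exponents are positive multiples of $k$. For $e<z$, only monomials are counted in $n_e$, so
$$n_e\le e/k\le\sqrt e\,\sqrt d/k\le8m\sqrt e.$$
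For $e\ge z$ we have $\sqrt e\ge7km$, so $n_e\le km+d/(2k)\le27km^2\le4m\sqrt e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a), take $k=16$. For b), take $k=\max\{16,(8m)^{\lceil1/\varepsilon\rceil}\}$. Then $8m\le e^\varepsilon$ for $e\ge k$, and $n_e=0$ for $e<k$.

For c), take $k=2^\kappa$ with $\kappa=\max\{4,\lceil(8m)^{1/(1+\varepsilon)}\rceil\}$, so that $8m\le(\log_2e)^{1+\varepsilon}$ for $e\ge k$. A polynomial time algorithm would then solve {\sc Partition} with bounded error in time $2^{o(m)}$ times a polynomial in the input size. The usual reduction from 3-SAT to {\sc Partition} produces a number of integers that is linear in the number of variables and clauses. Together with the sparsification lemma~\cite{IPZ}, this contradicts the randomized Exponential Time Hypothesis.
\end{proof}

\begin{remark}
We may instead take $b_j=j$ and $c_j=w_j\prod_{i\ne j}\binom{D_i}zi^{D_i-z}$. The same proof then gives hardness on inputs whose optimal decompositions have no repeated node other than $0$.
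\end{remark}

The same family also yields the result on the size of constants.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take $k=16$, $c_j=1$ and $b_j=p_j^{1/(2k)}$, where $p_j$ is the $j$-th prime. Only powers of $b_j^{2k}$ appear in $g$, so $g\in\ZZ[x]$. Choose $y$ for which the conclusion of Proposition~\ref{prop:random} holds. Then $f_y$ has degree $d=O(m^2)$ and dense size $O(d^3)$.

Since $D_j-z=(2j-1)k$, we have $\lambda_z(\sigma)=\sum_j\sigma_jr_j\sqrt{p_j}$ for some positive integers $r_j$. The field $\QQ(\sqrt{p_1},\dots,\sqrt{p_m})$ has degree $2^m$ over $\QQ$~\cite{Besicovitch}. The $2^m$ numbers $\lambda_z(\sigma)$ are therefore nonzero, distinct and conjugate to each other. So all the $\cD_\sigma$ are optimal, there is no other optimal decomposition, and in $\cD_\sigma$ the coefficient of $x^z$ has degree $2^m$.
\end{proof}

\section{Hardness for a bounded number of nodes}\label{sec:bounded}

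We now prove Theorem~\ref{thm:nu}. We first reduce to the case where the nodes are given. We then treat $\nu\ge3$ and $\nu=2$ separately.

\subsection{Fixing the nodes}

Let $A$ be a fixed set of $\nu$ integers containing $0$. For $f\in\ZZ[x]$, let $\ell_A(f)$ be the least length of a decomposition of $f$ with nodes in $A$. This number depends only on the solvability of linear systems with integer coefficients. It is thus the same over $\FF$ as over $\QQ$.

\begin{lemma}\label{lem:force}
Let $f\in\ZZ[x]$ have degree at most $d$, and let $D=(2d+2\nu+2)^2$. Then
$$\Sparsest_\FF^\nu\Big(f+\sum_{a\in A}(x-a)^D\Big)=\ell_A(f)+\nu.$$
\end{lemma}
\begin{proof}
The left-hand side is clearly at most $\ell_A(f)+\nu\le d+1+\nu$. Let $\cD$ be a decomposition that attains it. Subtract from $\cD$ the $\nu$ powers $(x-a)^D$ and the monomial expansion of $f$. We get a relation of length at most $2d+2\nu+2$, which has no term of exponent $D$ by Lemma~\ref{lem:rel}. So $\cD$ contains each $(x-a)^D$ with coefficient $1$. All of its nodes are therefore in $A$, and its other terms form a decomposition of $f$.
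\end{proof}

It is thus enough to prove, for one set $A$ of each size $\nu\geq 2$, that deciding $\ell_A(f)\le s$ is NP-hard. Once the nodes are fixed, generic coefficients can be chosen deterministically.

\begin{lemma}\label{lem:q}
Given $d$, a set $E\subseteq\{1,\dots,d\}$ and $g\in\ZZ[x]$ of degree at most $d$, one can compute an integer $q$ with the following property, in time polynomial in $d$ and the size of $g$. If a decomposition of $f=g+\sum_{e\in E}q^ex^e$ has length at most $d$ and nodes in $A$, then the span of its terms contains $g$ and $\langle E\rangle$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rel}, the terms have exponents at most $2d^2$. Their coefficients as polynomials are thus bounded by $\Gamma_0=(1+\max_{a\in A}|a|)^{2d^2}$. By Cramer's rule, their span is cut out, among polynomials of degree at most $2d^2$, by linear forms with integer coefficients bounded by $\Gamma=d!\,\Gamma_0^d$. Take $q=2+\Gamma(1+\|g\|_1)$, where $\|g\|_1$ is the sum of the absolute values of the coefficients of $g$.

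For each of these forms $\phi$, the number $q$ is a root of the integer polynomial
$$\phi(g)+\sum_{e\in E}\phi(x^e)Y^e,$$
whose coefficients are at most $q-2$ in absolute value. By Cauchy's bound on roots, this polynomial is zero.
\end{proof}

\subsection{Three or more nodes}

Let $\nu\ge3$ and $A=\{-1,0,1,\dots,\nu-2\}$. Given an instance of {\sc Partition}, we use the construction of Section~\ref{sec:polygons} with $k=1$, $z=50\nu^2m^2+1$ and the choice~\eqref{eq:weights}. Now $\tau$ is $x\mapsto-x$ and $P_j^\pm=(x\pm1)^{D_j}$. Let $f=g+\sum_{e\in E}q^ex^e$, with $q$ given by Lemma~\ref{lem:q}.

\begin{proposition}\label{prop:three}
We have $\ell_A(f)\le m+|E|$ if and only if the instance is positive.
\end{proposition}
\begin{proof}
If the instance is positive we use~\eqref{eq:length}. Conversely, let $\cD$ be a decomposition of length at most $m+|E|\le d$ with nodes in $A$, and let $V$ be the span of its terms. By Lemma~\ref{lem:q}, $V$ contains $g$ and $\langle E\rangle$.

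Define $C,r,u,\mu$ as in the proof of Theorem~\ref{thm:generic}, so that $r+u\le\mu+m$. Proposition~\ref{prop:absorb} with $W=\langle E\rangle$ and $M=r$ gives
$$\mu\le r\qquad\text{and}\qquad\mu\le u+\Big(1-\frac1{4\nu}\Big)r.$$
Hence $u\le m$ and $r\le4\nu m$. The relation $\cD+\tau\cD-2G$ thus has length at most $2r+u+2m\le9\nu m$, and by Lemma~\ref{lem:rel} its exponents are less than $z$. So for each $j$ there is a sign $\sigma_j$ such that $(x+\sigma_j)^{D_j}$ is a term of $\cD$.

By~\eqref{eq:lambda}, $V$ contains $\lambda_z(\sigma)x^z$. If $\lambda_z(\sigma)\ne0$, then $V$ contains $x^z$, the $x^e$ with $e\in E$, and the $(x+\sigma_j)^{D_j}$. These are $m+|E|+1$ polynomials of distinct degrees, which is impossible. Therefore $\sum_j\sigma_jw_j=0$.
\end{proof}

\subsection{Two nodes}\label{sec:two}

Let $A=\{0,-1\}$. We encode the problem of factoring a given integer into $K$ factors from a short interval.

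\begin{proposition}\label{prop:two}
Let $K,d,\beta,N$ be positive integers, set $d'=d+K^2$, and assume that
\begin{equation}\label{eq:hyp}
d>K,\qquad3Kd'\le\beta,\qquad(\beta+K)^K<N\Big(1-\frac{(K-1)d'}\beta\Big).
\end{equation}
Let $E=\{K+1,\dots,d\}$ and
$$g=K!\sum_{n=0}^K\binom{-\beta}nx^n-(-1)^KNx^K,\qquad f=g+\sum_{e\in E}q^ex^e,$$
with $q$ given by Lemma~\ref{lem:q}.
\begin{enumerate}[\quad a)]
\item If $N$ is a product of $K$ distinct integers in $[\beta,\beta+d]$, then $\ell_A(f)\le d$.
\item If $\ell_A(f)\le d$, then $N$ is a product of $K$ distinct integers in $[\beta,\beta+d']$.
\end{enumerate}
\end{proposition}
\begin{proof}
To a polynomial $P(X)=\sum_{n=0}^K\pi_nX^{\underline n}$ we associate the linear form $\phi_P(h)=\sum_{n=0}^K\pi_nh^{(n)}(0)$. Every linear form on $\QQ[x]/(x^{K+1})$ arises in this way, and
\begin{equation}\label{eq:phi}
\phi_P\big((x+1)^e\big)=P(e),\qquad\phi_P(g)=K!\,\big(P(-\beta)-(-1)^KN\pi_K\big).
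\end{equation}

For a), write $N=\prod_{e\in I}(\beta+e)$ and take $P=\prod_{e\in I}(X-e)$. Then $\phi_P(g)=0$. By~\eqref{eq:phi} and Lagrange interpolation, the $K$ powers $(x+1)^e$ with $e\in I$ are independent modulo $x^{K+1}$. So they span the kernel of $\phi_P$, and some linear combination of them agrees with $f$ modulo $x^{K+1}$. The difference lies in $\langle E\rangle$ and needs at most $d-K$ monomials.

For b), let $\cF$ be the set of terms of a shortest decomposition with nodes in $A$, and let $V$ be its span. The set $\cF$ is independent and $\dim V\le d$. By Lemma~\ref{lem:q}, $V$ contains $g$ and $\langle E\rangle$.

We claim that $x^e\in\cF$ for all $e\in E$. If not, $\cF\cup\{x^e\}$ is dependent. By Lemma~\ref{lem:polya}, for some $j$ it has more than $j+1$ elements of exponent $\le j$. As $\cF$ is independent, it follows that $j\ge e$ and that $V$ contains all polynomials of degree $\le j$. But then $V$ contains all polynomials of degree $\le d$, which contradicts $\dim V\le d$.

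So $\cF$ has at most $K$ other elements. The terms of exponent greater than $d$ are among them, and their contributions add up to a polynomial of degree at most $d$. By Lemma~\ref{lem:rel}, all exponents are at most $d'$.

The image of $V$ in $\QQ[x]/(x^{K+1})$ has dimension at most $K$. Choose a basis of it among the images of $\cF$, and add monomials until we have a basis of a hyperplane. This basis has the form
$$\{(x+1)^e:e\in I\}\cup\{x^n:n\in C\},\qquad|I|+|C|=K,$$
with $I\subseteq\{0,\dots,d'\}$ and $C\subseteq\{0,\dots,K\}$. Let $J=\{0,\dots,K\}\setminus C$. By Cramer's rule the hyperplane is the kernel of $\phi_P$, where $P\neq 0$ has coefficients
$$\pi_n=0\quad(n\in C),\qquad\pi_n=\pm\,\frac{[I\,|\,J\setminus\{n\}]}{n!}\quad(n\in J).$$
In particular $\phi_P(g)=0$.

Let $S=\sum_{e\in I}e$, and let $n<n'$ be consecutive elements of $J$. We pass from $J\setminus\{n'\}$ to $J\setminus\{n\}$ by raising $n$ to $n'$ one unit at a time. Lemma~\ref{lem:raise} then gives $|\pi_n|\le S^{n'-n}|\pi_{n'}|$. With $K'=\max J$, we may therefore rescale $P$ so that
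$$\pi_{K'}=1\qquad\text{and}\qquad|\pi_n|\le S^{K'-n}\quad\text{for }n\le K'.$$

Suppose that $C\ne\emptyset$. Then $|I|\le K-1$, so $\theta=S/\beta$ satisfies $\theta\le(K-1)d'/\beta\le1/3$. Put $\rho=|(-\beta)^{\underline{K'}}|$. Then $\rho\le(\beta+K)^K$, and $|(-\beta)^{\underline n}|\le\rho\,\beta^{n-K'}$ for $n\le K'$. Summing a geometric series and using~\eqref{eq:hyp}, we get
$$0<\rho\Big(1-\frac\theta{1-\theta}\Big)\le|P(-\beta)|\le\frac\rho{1-\theta}<N.$$
But $\pi_K\in\{0,1\}$ and $\phi_P(g)=0$, so~\eqref{eq:phi} gives $|P(-\beta)|\in\{0,N\}$, a contradiction.

Hence $C=\emptyset$. Then $P$ is monic of degree $K$ and vanishes on the $K$ elements of $I$. The equation $\phi_P(g)=0$ now reads $N=\prod_{e\in I}(\beta+e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
For $\nu\ge3$, we combine Lemma~\ref{lem:force} and Proposition~\ref{prop:three}. For $\nu=2$ we reduce from {\sc 3-Partition}. An instance consists of positive integers $w_1,\dots,w_{3K}\le t$ with sum $Kt$. The question is whether they can be split into $K$ triples of sum $t$. This problem is NP-complete even when the numbers are written in unary~\cite{GJ}.

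Let $R$ be the least even integer exceeding $K$, $t$ and a large absolute constant. Set $U=R^{32}$ and $\eta=R^{-6}$. Choose distinct primes
$$p_i\in\big[\,U(1+\eta w_i),\ U(1+\eta(w_i+\tfrac1{10}))\,\big],\qquad1\le i\le3K.$$
These intervals lie in $[U,2U]$ and have length $R^{26}/10$. Each of them thus contains $3K$ disjoint subintervals of length $2R^{24}\ge(2U)^{3/4}$. By Ingham's theorem~\cite{Ingham}, $[Y,Y+Y^{3/4}]$ contains a prime for all large $Y$. So the $p_i$ exist, and exhaustive search finds them in polynomial time. Define integers $N,\beta,d$ by
$$N=\prod_ip_i,\qquad\beta=U^3(1-R^{-3}),\qquad\beta+d=U^3\big(1+\eta(t+\tfrac12)\big).$$

We check~\eqref{eq:hyp}. We have $K<d\le d'\le R^{93}+2R^{91}$, so $d'/\beta\le R^{-3}+3R^{-5}$ and $3Kd'\le\beta$. Since $N\ge U^{3K}$ and $K\le R$,
\begin{align*}
\frac{(\beta+K)^K}N&\le(1-R^{-3}+R^{-6})^K\le1-KR^{-3}+2R^{-4}\\
&<1-(K-1)R^{-3}-3R^{-4}\le1-\frac{(K-1)d'}\beta.
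\end{align*}

If $w_i+w_j+w_l=t$, then
$$\beta\le U^3\le p_ip_jp_l\le U^3\exp\big(\eta(t+\tfrac3{10})\big)\le\beta+d.$$
So a positive instance gives a factorization of $N$ into $K$ distinct integers in $[\beta,\beta+d]$.

Conversely, suppose that $N$ is a product of $K$ integers in $[\beta,\beta+d']$. This interval is contained in $[U^3/2,2U^3]$ and the primes lie in $[U,2U]$, so each factor is a product of exactly three primes $p_ip_jp_l$. If $w_i+w_j+w_l\ge t+1$, then
$$p_ip_jp_l\ge U^3\big(1+\eta(t+1)\big)=\beta+d+R^{90}/2>\beta+d'.$$
So each of the $K$ triples has sum at most $t$. As the total is $Kt$, each has sum exactly $t$.

By Proposition~\ref{prop:two}, the instance is positive if and only if $\ell_A(f)\le d$. Since $d$ and $\beta$ are polynomial in $R$, the polynomial $f$ can be computed in polynomial time. Lemma~\ref{lem:force} completes the proof.
\end{proof}

\end{document}
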